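\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exam}[subsection]{Example}

\newcommand\FF{\mathbb{F}}
\newcommand\MM{\mathbb{M}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aone{\mathbb{A}^1}
\newcommand\Sb{\mathbb{S}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Ql{\overline{\mathbb{Q}}_\ell}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\bB{\mathbf{B}}
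\newcommand\bG{\mathbf{G}}
\newcommand\bP{\mathbf{P}}
\newcommand\bT{\mathbf{T}}
\newcommand\bW{\mathbf{W}}
\newcommand\Th{\Theta}
\newcommand\La{\Lambda}
\newcommand\IC{\mathrm{IC}}
\newcommand\Fr{\mathrm{Fr}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Homb{\mathrm{Hom}^\bullet}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\upH{\mathrm{H}}
\newcommand\WL{W^\circ_{\cL}}
\newcommand\DL{{}_{\cL}\cD^\circ_{\cL}}
\newcommand\tw[1]{\langle #1\rangle}
\newcommand\isom{\xrightarrow{\sim}}
\newcommand\tbox{\mathbin{\widetilde\boxtimes}}

\title[Endoscopy for reductive monoids and group embeddings]{Endoscopy for Hecke categories of reductive monoids and group embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lusztig and Yun identified the neutral block of a monodromic Hecke category of a split reductive group $G$ with the Hecke category of an endoscopic group $H$. We show that their equivalence extends across the boundary of every normal equivariant embedding $X$ of $G$. The other side becomes the category of Borel bi-equivariant mixed sheaves on an explicit embedding $Y$ of $H$. The equivalence respects both Hecke actions, and it is monoidal when $X$ is a reductive monoid. We also treat the remaining blocks. In particular, the twisted local intersection cohomology of Borel orbit closures in $X$ is the untwisted local intersection cohomology of Borel orbit closures in $Y$.
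\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Endoscopy for Hecke categories}
Let $G$ be a split connected reductive group over $\FF_q$, with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. A rank one character sheaf $\cL$ on $T$ singles out the system $\Phi_\cL$ of roots $\alpha$ for which $(\alpha^\vee)^*\cL$ is trivial. The endoscopic group $H$ is the split reductive group with maximal torus $T$ and roots $\Phi_\cL$. We write $\WL$ for its Weyl group and $B_H$ for the Borel subgroup determined by $B$.

For a $G\times G$-variety $X$, let ${}_{\cL'}\cD_\cL(X)$ be the derived category of mixed $\Ql$-complexes on $X$ that are $B\times B$-equivariant against $\cL'\boxtimes\cL^{-1}$. The main theorem of Lusztig and Yun \cite[Theorem 9.2]{LY} concerns the neutral block for $X=G$. It is a monoidal equivalence
\begin{equation}\label{LY}
D^b_m(B_H\backslash H/B_H)\isom\DL(G).
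\end{equation}

\subsection{Group embeddings}
An \emph{embedding} of $G$ is a normal $G\times G$-variety containing $G$ as a dense open orbit. Examples are toric varieties, the wonderful compactification, and all normal reductive monoids, among them the Vinberg monoid and the monoids attached to automorphic $L$-functions. Embeddings are classified by $W$-stable fans $\Sigma$ in $X_*(T)_{\mathbb Q}$, and we write $X=G_\Sigma$. Each cone $\sigma\in\Sigma$ spans a subtorus $T_\sigma\subset T$. Put
\[
\Sigma_\cL=\{\sigma\in\Sigma\mid \cL|_{T_\sigma}\text{ is trivial}\},\qquad Y=H_{\Sigma_\cL}.
\]
We call $Y$ the \emph{endoscopic embedding}. The category ${}_\cL\cD_\cL(X)$ splits into blocks indexed by the same set as for $G$ (Proposition \ref{p:block}), and we denote the neutral one by $\DL(X)$.

\begin{theorem}[see Theorems \ref{th:main} and \ref{th:monoid}]\label{th:intro}
For every embedding $X$ of $G$ and every $\cL$, the equivalence \eqref{LY} extends to a canonical equivalence of triangulated categories
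\[
\Psi_X:D^b_m(B_H\backslash Y/B_H)\isom\DL(X).
\]
It matches the simple perverse sheaves, and it intertwines the left and right actions of the two Hecke categories. If $X$ is a monoid, then $\Psi_X$ is monoidal.
\end{theorem}

Convolution on a monoid produces complexes that are only bounded below, so the last assertion refers to the enlargements of both categories defined in \S\ref{ss:monoid}. The variety $X$ need not be smooth, toroidal or complete, and the characteristic is arbitrary. The case $X=G$ is \eqref{LY}. Theorem \ref{th:all} is the version for all blocks. A numerical consequence is Corollary \ref{c:stalk}, which identifies the stalks of twisted IC sheaves on $X$ with stalks of untwisted IC sheaves on $Y$.

\begin{exam}
(1) Let $X$ be the wonderful compactification of $G_2$, and let $\cL$ have order $3$ and be trivial on the long coroots. Then $H=\mathrm{PGL}_3$, and $\Sigma_\cL$ consists of the origin and the six rays through the coroots of $H$. These rays lie inside the Weyl chambers of $H$, so $Y$ is not an open piece of the wonderful compactification of $H$. The neutral block has $42$ simple objects up to twist.

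(2) Let $X$ be the monoid attached to a representation $\rho$ of the dual group as in \cite{Ngo}. Its cone is spanned by the weights of $\rho$, so $Y$ is open in the monoid attached to $\rho|_{\widehat H}$. For instance, take $G=\Gm\times\mathrm{Sp}_{2n}$, the cone spanned by the vectors $(1,\pm e_i)$, and $\cL$ quadratic in each of the $n+1$ coordinates. Then $H=\Gm\times\mathrm{SO}_{2n}$, and $Y$ is the monoid of $H$ with the same cone, with its zero removed.
\end{exam}

\subsection{Remarks on the proof}
The argument of \cite{LY} rests on three facts about $G$: the maximal IC sheaf of a block has one-dimensional stalks, the functor it corepresents is fully faithful into bimodules, and all simple objects arise from Bott--Samelson convolutions. Each of these fails for embeddings, already for singular toric varieties.

We replace the maximal IC sheaf by a truncation $\Th$ of its direct image to $X$. The truncation uses a $t$-structure that is perverse along the $G\times G$-orbits and ordinary across them. The complex $\Th$ plays the role of the constant sheaf of $Y$. We then record, along with $\Homb(\Th,\cF)$, its quotients given by the stalks of $\cF$. The resulting functor is fully faithful on semisimple complexes, and its image depends only on a graph that $X$ and $Y$ have in common. Most statements are proved by using convolution to move a Borel orbit until it is open in its $G\times G$-orbit, where $\Th$ becomes a local system.

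\subsection{Connection to earlier work}
The equivalence \eqref{LY} has been extended to loop groups and their central extensions \cite{Li,DLYZ}, and to Kac--Moody groups and modular coefficients \cite{DLYZ,Sa1,Sa2}. These works concern sheaves on the group itself.

Springer \cite{Sp2} studied IC sheaves of $B\times B$-orbit closures in the wonderful compactification, including some with nonconstant coefficients, through a module over the Hecke algebra. Brion and Joshua \cite{BJ} computed the intersection cohomology of $G\times G$-orbit closures in embeddings. The use of attractive slices is familiar from both papers. For Hecke algebras of monoids see \cite{Go}. The recursion of \S\ref{ss:BMP} is the one of Braden--MacPherson \cite{BM} and of \cite{BBFK,BL} for fans. For constant coefficients on the wonderful compactification, such a recursion was given by Oloo \cite{Ol}. Our bimodules with prescribed quotients are modelled on those of Fiebig \cite{Fi} and Abe \cite{Abe}.

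Our method relies on weights, and we obtain nothing for modular coefficients. Nor do we treat spherical varieties other than group embeddings.

\subsection{Notation and conventions}\label{ss:not}
\subsubsection{Sheaves}
Let $k=\overline\FF_q$. As in \cite{LY}, the groups $\Hom$, $\Ext$ and cohomology are taken over $k$ and carry a Frobenius action, $\Homb=\bigoplus_i\Ext^i$, and $\hom$ denotes morphisms over $\FF_q$. We put $\tw n=[n](n/2)$. Semisimplicity and direct sum decompositions of complexes are understood over $k$. We call $\cF$ perverse if $\cF[\dim B]$ is perverse on $X$ in the usual sense. Let $R=\upH^*_T(\mathrm{pt})$ and $N_\cL=|\Phi_\cL|/2$.

\subsubsection{Groups}
Bold letters denote squares: $\bG=G\times G$, and likewise $\bB,\bT,\bW$. The action on $X$ is $(g,h)z=gzh^{-1}$. We put $\cK=\cL'\boxtimes\cL^{-1}$ and regard left and right convolution together as an action $\star$ of the Hecke categories of $\bG$. A root of $\bG$, or its reflection, is \emph{integral} if $\cK$ is trivial on its coroot.

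\subsubsection{Results on $G$}
We use the following facts from \cite{LY}, with the numbering of the revised version.
\begin{itemize}
\item[(H1)] (\S3, Proposition 5.2.) Let $s$ be a simple reflection. The standard and costandard objects $\Delta(s),\nabla(s)$ are invertible. If $s$ is not integral, both equal $\IC(s)$. Convolutions of such objects are the \emph{minimal IC sheaves}. If $s$ is integral, convolution with $\IC(s)$ is $\pi_s^*\pi_{s*}\tw1$, where $\pi_s^*$ forgets twisted equivariance under the minimal parabolic subgroup of $s$.
\item[(H2)] (Lemma 3.11, \S6.) A block is a coset $\beta=w\WL$ with $w\cL=\cL'$. Let $\Th_G^\beta$ be the rigidified maximal IC sheaf of $\beta$. It is pure of weight zero and lies in perverse degree $N_\cL$. It is in the image of $\pi_s^*$ for every integral simple $s$, and minimal IC sheaves permute the $\Th^\beta_G$. The complex $\Th_G^\gamma\star\Th_G^\beta$ is the sum of one copy of $\Th_G^{\gamma\beta}$ and copies of $\Th_G^{\gamma\beta}[-i]$ with $i>0$. The inclusions of the first summand form a coassociative comultiplication.
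\item[(H3)] (\S7, \S9.) This comultiplication makes $\Homb(\Th^\beta_G,-)$ monoidal on semisimple complexes. The equivalence \eqref{LY} is defined by comparing this functor with equivariant cohomology on $H$. It sends the constant sheaf to $\Th_G^\circ$ and preserves standard objects.
\end{itemize}

\section{Orbits and slices}
In this section we recall the structure of an embedding and attach a graph to it.

\subsection{Fans}
Let $\Sigma$ be a finite $W$-stable fan of strictly convex cones, and let $\sigma\in\Sigma$. Choose a cocharacter $\lambda$ in the relative interior of $\sigma$ that is fixed by the stabilizer of $\sigma$ in $W$. Let $L$ be the centralizer of $\lambda$, and let $U_\pm$ be generated by the root subgroups with $\pm\langle\alpha,\lambda\rangle>0$. The reflection in a root $\alpha$ of $L$ preserves $\sigma$. Hence either $\alpha^\vee\in X_*(T_\sigma)$ or $\alpha$ vanishes on $\sigma$. This divides the roots of $L$ into two orthogonal sets $\Phi'_\sigma$ and $\Phi''_\sigma$. Let $L'=L'_\sigma$ be the connected normal subgroup of $L$ with maximal torus $T_\sigma$ and roots $\Phi'_\sigma$, and let $W'_\sigma$ be its Weyl group.

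Luna--Vust theory classifies embeddings by coloured fans in every characteristic \cite{Kn}. These correspond to $W$-stable fans, see \cite{AB} and \cite[\S27]{Ti}. For dominant $\lambda$, the coloured cone of $\sigma$ is spanned by the dominant part of $\sigma$ and the colours $\overline{Bs_\alpha B^-}$ of the simple roots $\alpha\in\Phi'_\sigma$. Let $X=G_\Sigma$, and let $e_\sigma=\lim_{t\to0}\lambda(t)\in X$. The variety $X$ is affine exactly when $\Sigma$ is the set of faces of one cone, and then it is a monoid \cite{Ri}.

\begin{prop}\label{p:local}
\begin{enumerate}
\item The $\bG$-orbits in $X$ are the $O_\sigma=Ge_\sigma G$ for $\sigma\in\Sigma/W$.
\item There is an open neighbourhood $V_\sigma\cong U_+\times(L\times^{L'}Z)\times U_-$ of $e_\sigma$, where $Z$ is the monoid of $L'$ with cone $\sigma$. Its zero is $e_\sigma$, and its $L'\times L'$-orbits are its intersections with the $\bG$-orbits.
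\item The stabilizer of $e_\sigma$ is $(U_-\times U_+)\cdot\{(l_1,l_2)\in L^2\mid l_1^{-1}l_2\in L'\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) belongs to Luna--Vust theory. Parts (2) and (3) are usually stated in characteristic zero \cite{AB,Ti}, so we recall why they hold in general. Take $\lambda$ dominant. From the union of the orbits whose closures contain $O_\sigma$, remove the colours of the simple roots outside $L$, and call the result $V_\sigma$. Then $V_\sigma\cap G=U_+LU_-$. The projection from this set to $U_+\times L/L'\times U_-$ is regular along each boundary divisor, by the local structure of toroidal embeddings \cite[Proposition 6.2.3]{BK}. By normality it is regular on $V_\sigma$. Its fibre $Z$ is an embedding of $L'$ with the same coloured cone, and (2) follows by equivariance. The group in (3) fixes $e_\sigma$, and by (2) the quotient of $\bG$ by it maps birationally to $O_\sigma$. This gives (3).
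\end{proof}

\subsection{Borel orbits}\label{ss:orbits}
Let $\La=\{we_\sigma\mid\sigma\in\Sigma,\ w\in W/W'_\sigma\}$ be the set of $\bT$-orbits in $\bigcup_\sigma N_G(T)e_\sigma$. It carries an action of $\bW$. We often replace $x\in\La$ by a rational point in it. The stabilizer of $x=we_\sigma$ in $\bT$ is the torus
\begin{equation}\label{Tx}
\bT_x=\{(w(t_1),t_2)\mid t_1t_2^{-1}\in T_\sigma\}.
\end{equation}
Put $R_x=\upH^*_{\bT_x}(\mathrm{pt})$. This is a quotient of $R\otimes R$ that is free over either factor.

Proposition \ref{p:local}(3) and the Bruhat decompositions of $\bG$ and $L/L'$ give the following. The $\bB$-orbits in $X$ are the $X_x=\bB x$ for $x\in\La$. The stabilizer $\bB_x$ is connected, with maximal torus $\bT_x$. A point $z$ lies in a member of $\La$ exactly when $\bT$ contains a maximal torus of $\bG_z$. Let $s$ be a simple reflection of $\bW$, with minimal parabolic subgroup $\bP_s$. Then $\bP_sx=X_x\cup X_{sx}$. We write $sx>x$ if $X_{sx}$ has the larger dimension, and in that case $\bB s\bB\times^{\bB}X_x\cong X_{sx}$. We call $x$ \emph{top} if $X_x$ is open in its $\bG$-orbit. If $x$ is not top, then $sx>x$ for some $s$.

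\subsection{Slices}\label{ss:slice}
Write $x=(w_1,w_2)e_\sigma$. Translation identifies the pair $(x,\bB)$ with $(e_\sigma,B_1\times B_2)$, where $B_i=w_i^{-1}Bw_i$. We work in this picture. Let $U_1=U_+\cap B_1^-$ and $U_2=U_-\cap B_2^-$. Let $U_0$ be generated by the roots in $\Phi''_\sigma$ that are negative for both $B_1$ and $B_2$. Put
\[
S_x=U_1U_0ZU_2\cong U_1\times U_0\times Z\times U_2.
\]
The variety $Z$ is a transversal slice to $O_\sigma$. The three unipotent factors span a complement to the tangent space of $X_x$ in that of $O_\sigma$. So $S_x$ is a $\bT_x$-stable transversal slice to $X_x$. If $\eta$ is a regular cocharacter that is antidominant for $B_1$ and $n\gg0$, then the cocharacter $(\eta+n\lambda,\eta-n\lambda)$ of $\bT_x$ contracts $S_x$ to $x$. In particular $\bB\times S_x\to X$ is smooth everywhere.

If $sx>x$, then passing from $x$ to $sx$ moves one of the $B_i$ across a wall. This deletes the corresponding root from $U_0$, $U_1$ or $U_2$, and changes nothing else.

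We define \emph{edges} $E:x\to y$, each with a one-dimensional $\bT_x$-orbit $C_E\subset S_x$, as follows.
\begin{itemize}
\item[(a)] $y=s_\alpha e_\sigma$ and $C_E=(U_\alpha-1)e_\sigma$, for $\alpha$ a root of $U_1$ or $U_0$.
\item[(b)] $y=e_\sigma s_\alpha$ and $C_E=e_\sigma(U_\alpha-1)$, for $\alpha$ a root of $U_2$.
\item[(c)] $y=ve_\tau$ and $C_E=T_\sigma\dot ve_\tau\subset Z$, for $\tau$ a facet of $\sigma$ and $v\in W'_\sigma/W'_\tau$.
\end{itemize}
We call (a) and (b) \emph{root edges}. The stabilizer $\bT_E\subset\bT_x$ of a point of $C_E$ is the kernel of the root in cases (a) and (b), and it is $\bT_y$ in case (c). A calculation in $\mathrm{SL}_2$ shows that each point of $C_E$ is obtained from $y$ by an element of $\bB$ centralizing $\bT_E$. Thus $C_E\subset X_y$, and the polynomial ring $R_E=\upH^*_{\bT_E^\circ}(\mathrm{pt})$ is a quotient of both $R_x$ and $R_y$.

\begin{lemma}\label{l:curves}
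The one-dimensional $\bT_x$-orbits in $S_x$ are the $C_E$. The closure order on $\La$ is generated by the edges.
\end{lemma}
\begin{proof}
Consider the cocharacters $(\lambda,0)$ and $(0,\lambda)$. Only the first acts nontrivially on $U_1$, only the second on $U_2$, and neither on $U_0$. Both move every point of $Z-\{e_\sigma\}$. Within one $U_i$, the weights of the diagonal torus are pairwise non-proportional roots. Hence a one-dimensional orbit lies in a single root factor or in $Z$.

Suppose it lies in $L'e_\tau L'\subset Z$. The stabilizer in $L'\times L'$ of a point of this set has rank $\dim\sigma+\dim\tau$, while our points have stabilizers of dimension $2\dim\sigma-1$ in $T_\sigma\times T_\sigma$. So $\tau$ is a facet, and \S\ref{ss:orbits} applied to $Z$ shows that the orbit is of type (c).

If $X_x\subset\overline{X_z}$ and $x\ne z$, then $S_x\cap\overline{X_z}$ has positive dimension. Borel's fixed point theorem, applied to its projectivization for the contracting action, gives a one-dimensional orbit in it. So there is an edge $x\to y$ with $X_y\subset\overline{X_z}$, and we conclude by induction.
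\end{proof}

\subsection{Charts}\label{ss:chart}
Let $x$ be top, so that $S_x=Z$. The preimage in $V_\sigma$ of the open cell of $L/L'$ is the $\bB$-stable open set $\Omega_x=\bB Z$. It consists of the orbits of the $ve_\tau$, for $v\in W'_\sigma$ and $\tau$ a face of $\sigma$. We have $\bB\backslash\Omega_x=\bB_x\backslash Z$, and there is a $\bB$-equivariant map $\Omega_x\to\bT/\bT_x$.

\section{Blocks}
In this section we decompose ${}_{\cL'}\cD_\cL(X)$ into blocks and study the stalks of pure complexes.

\subsection{Blocks in $\La$}\label{ss:graph}
The orbit $X_x$ supports a nonzero object only if $\cK$ is trivial on $\bT_x$. For $x=we_\sigma$ this means, by \eqref{Tx}, that $w\cL=\cL'$ and $\sigma\in\Sigma_\cL$. Then $\Phi'_\sigma\subset\Phi_\cL$, so these $x$ are partitioned into the sets
\[
\La^\beta=\{we_\sigma\mid w\in\beta,\ \sigma\in\Sigma_\cL\}.
\]
For $x\in\La^\beta$ the orbit $X_x$ carries, over $k$, a unique irreducible equivariant local system, and it has rank one. We write $i_x$ for the inclusion of $X_x$, and $\Delta(x),\nabla(x),\IC(x)$ for the three extensions of this local system placed in perverse degree zero.

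An edge starting in $\La^\beta$ ends in $\La^\beta$ exactly when it has type (c) or its root is integral. Comparing the lists (a)--(c) for $G$ and $H$, we find:
\begin{equation}\label{same}
\parbox{0.85\textwidth}{\emph{The neutral block $\La^\circ$, with the edges inside it and the rings $R_x$ and $R_E$, is the graph attached to the embedding $Y$ of $H$.}}
\end{equation}
Let $c(x)$ be the number of root edges from $x$ with integral root, and put
\[
\ell(x)=N_\cL-\dim L'_\sigma-c(x).
\]
For $x\in\La^\circ$ this equals $\dim Y_x-\dim B_H$.

\begin{lemma}\label{l:simple}
Let $x\in\La^\beta$, and let $s$ be a simple reflection of $\bW$. If $sx>x$, or if $s$ is not integral, then $\Delta(s)\star\Delta(x)\cong\Delta(sx)$ and $\nabla(s)\star\nabla(x)\cong\nabla(sx)$ over $k$. If $s$ is not integral, then $i_x^*$ and $i_{sx}^*(\IC(s)\star-)$ correspond under an equivalence between the categories on $X_x$ and $X_{sx}$ that preserves perversity and weights.
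\end{lemma}
\begin{proof}
The case $sx>x$ follows from \S\ref{ss:orbits}. If $s$ is not integral, then $sx\neq x$, because roots in $\Phi'_\sigma$ are integral. The case $sx<x$ then follows by inverting $\IC(s)$. For the last assertion, $\IC(s)\star-$ identifies the images of $i_{x*}$ and $i_{sx*}$, and we pass to left adjoints.
\end{proof}

\begin{prop}\label{p:block}
The category ${}_{\cL'}\cD_\cL(X)$ is the direct sum of the subcategories ${}_{\cL'}\cD^\beta_\cL(X)$ of complexes whose stalks vanish outside $\La^\beta$. The costalks of such complexes also vanish outside $\La^\beta$.
\end{prop}
\begin{proof}
Let $\cD^\beta$ be generated over $k$ by the $\nabla(y)$ with $y\in\La^\beta$. It suffices to show that $\Homb(\cF,\nabla(x))=0$ for $\cF\in\cD^\beta$ and $x$ in another block. If $x$ is top, this holds because all orbits in the open set $\Omega_x$ lie in the block of $x$.

Otherwise choose $s$ with $sx>x$. The equivalence $\nabla(s)\star-$ sends $\nabla(x)$ to $\nabla(sx)$, and it sends $\cD^\beta$ into $\cD^{s\beta}$. For non-integral $s$ the latter is Lemma \ref{l:simple}. For integral $s$ it holds because $\nabla(s)\star-$ preserves $*$-extensions from $\bP_sy$. We conclude by descending induction on $\dim X_x$, letting $\cK$ vary.
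\end{proof}

\subsection{Stalks}\label{ss:stalks}
Let $\cF$ lie in the block $\beta$, and let $x\in\La^\beta$. We write $\cF_x$ and $\cF^x$ for the $\bT_x$-equivariant cohomology of the stalks of $i_x^*\cF$ and $i_x^!\cF$ at $x$. We call $\cF$ \emph{$*$-pure} if all $i_x^*\cF$ are pure of weight zero, and \emph{$!$-pure} if all $i_x^!\cF$ are. In these cases $\cF_x$, respectively $\cF^x$, is a free $R_x$-module whose part of degree $i$ has weight $i$.

Let $\cF$ be $*$-pure and let $E:x\to y$ be an edge in $\La^\beta$. Then
\[
\upH^*_{\bT_x}(C_E,\cF)\cong\cF_y\otimes_{R_y}R_E.
\]
To see this, we must check that the trivializations of $\cK$ on $\bT_x$ and on $\bT_y$ agree on $\bT_E$. This is clear in case (c). For a root edge, $\cK$ extends to the Levi subgroup of semisimple rank one defined by the integral root \cite[Lemma 2.3]{LY}. Conjugation by the reflection exchanges the two trivializations. It acts trivially on the stalks over the central subgroup $\bT_E$, since the Levi subgroup is connected.

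By the contraction lemma \cite{Sp1}, $\cF_x=\upH^*_{\bT_x}(S_x,\cF)$. Restriction to $C_E$ therefore gives a natural map $\rho_E:\cF_x\to\cF_y\otimes_{R_y}R_E$.

\begin{prop}\label{p:pure}
Let $\cF$ be pure of weight zero in the block $\beta$. Then $\cF$ is $*$-pure and $!$-pure. For $x\in\La^\beta$ the sequence
\[
0\to\cF^x\to\cF_x\xrightarrow{(\rho_E)}\bigoplus_{E:x\to y\text{ in }\La^\beta}\cF_y\otimes_{R_y}R_E
\]
is exact, and $\rho_E\ne0$ whenever $\cF_y\ne0$.
\end{prop}
\begin{proof}
The restriction of $\cF$ to $S_x$ is pure. Its stalk at $x$ has weights $\le0$, and equals its cohomology on $S_x$, which has weights $\ge0$ \cite[5.1.14]{BBD}. The case of costalks is dual.

The rest is the argument of Chang and Skjelbred \cite{CS}. By the localization theorem, $\cF^x\to\cF_x$ is generically bijective. As $\cF^x$ is free, the map is injective, with cokernel $\upH^*_{\bT_x}(S_x-\{x\},\cF)$. Let $\mathfrak p$ be a prime of $R_x$ of height one. By the localization theorem and Lemma \ref{l:curves}, the cokernel localized at $\mathfrak p$ is $\bigoplus_E\upH^*_{\bT_x}(C_E,\cF)_{\mathfrak p}$. Edges leaving $\La^\beta$ contribute zero. This gives the last assertion. It also shows that the common kernel of the $\rho_E$ lies in $\bigcap_{\mathfrak p}(\cF^x)_{\mathfrak p}=\cF^x$.
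\end{proof}

\begin{cor}\label{c:ext}
Let $\cF$ be $*$-pure and $\cG$ be $!$-pure. Then $\Ext^i(\cF,\cG)$ has weight $i$. If $V$ is $\bB$-stable and open, $X_x$ is closed in $V$, and $V'=V-X_x$, then the following sequence is exact:
\[
0\to\Homb(i_x^*\cF,i_x^!\cG)\to\Homb(\cF|_V,\cG|_V)\to\Homb(\cF|_{V'},\cG|_{V'})\to0.
\]
\end{cor}
\begin{proof}
By induction on $V$, weight equals degree in the outer terms. So the connecting maps vanish.
\end{proof}

\section{Extending the maximal IC sheaves}
In this section we construct the complex on $X$ that corresponds to the constant sheaf on $Y$. The letter $\xi$ will always denote a minimal IC sheaf of $\bG$. Convolution with $\xi$ commutes with the restriction and extension functors for $\bG$-stable subsets, and it is perverse $t$-exact by Lemma \ref{l:simple}.

\begin{defn}
A complex $\cF$ on a locally closed $\bG$-stable subset of $X$ is \emph{flat} if, for every $\xi$ and every simple reflection $s$ that is integral for $\xi\star\cF$, the perverse constituents of $\xi\star\cF$ lie in the image of $\pi_s^*$.
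\end{defn}

Since $\pi_s^*$ is $t$-exact and preserves simple objects, the condition says that $\xi\star\cF$ lies in the triangulated category generated by the image of $\pi_s^*$. So flatness is preserved by cones, perverse truncations and subquotients, and by the restriction and extension functors for $\bG$-stable subsets. By (H2), $\Th_G^\beta$ is flat.

\begin{lemma}\label{l:top}
Let $x\in\La^\beta$. There are $\xi$ and a top element $x'\in\La^{\xi\beta}$ in the $\bG$-orbit of $x$ with the following property. For every flat $\cF$, the perverse cohomology sheaves of $i_x^*\cF$ and of $i_{x'}^*(\xi\star\cF)\tw{c(x)}$ have the same ranks and weights.
\end{lemma}
\begin{proof}
If $x$ is not top, choose $s$ with $sx>x$. If $s$ is integral, the cohomology sheaves of $\cF$ are lisse on $\bP_sx$, and $c(sx)=c(x)-1$ by \S\ref{ss:slice}. Otherwise $c(sx)=c(x)$, and we apply Lemma \ref{l:simple}. In both cases we are reduced to $sx$.
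\end{proof}

\subsection{A $t$-structure}\label{ss:level}
For a complex on a $\bG$-orbit $O$, we define \emph{level} $n$ to mean perverse degree $n+N_\cL-\operatorname{codim}O$. A lisse complex on an open subset of $O$ has level $0$ exactly when it lies in ordinary degree
\[
\nu=N_\cL-\dim G/B,
\]
and this number does not depend on $O$. By Lemma \ref{l:top}, a nonzero flat perverse sheaf on $O$ acquires a nonzero stalk on the top orbit after convolution with some $\xi$. Hence the levels of a flat complex $\cF$ on $O$ can be read off from the stalks of all the $\xi\star\cF$ on the top orbit.

Gluing these shifted perverse $t$-structures \cite[1.4]{BBD}, we obtain a $t$-structure on $X$, whose degrees we again call levels. Its truncation functor $\tau_{\le0}$ preserves blocks and flatness. It commutes with $\xi\star-$, with $\pi_s^*$, and with restriction to open subsets. Let $j:G\to X$ be the inclusion, and define
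\[
\Th^\beta=\tau_{\le0}\,j_*\Th^\beta_G.
\]
We drop $\beta$ when the block is clear.

\begin{prop}\label{p:Th}
\begin{enumerate}
\item $\Th^\beta$ is flat, it lies in the image of $\pi_s^*$ for integral simple $s$, and $\xi\star\Th^\beta\cong\Th^{\xi\beta}$ over $k$. Its endomorphisms are scalars, and it has no self-extensions of negative degree.
\item If $x\in\La^\beta$ is top, then $\Th^\beta|_{\Omega_x}$ is a local system of rank one in degree $\nu$.
\item For $x\in\La^\beta$, the complex $C(x)^\dagger:=i_x^*\Th^\beta\tw{\ell(x)}$ is perverse of rank one and pure of weight zero. In particular $\Th^\beta$ is $*$-pure.
\item $\Th_G^\gamma\star\Th^\beta$ is the sum of one copy of $\Th^{\gamma\beta}$ and copies of $\Th^{\gamma\beta}[-i]$ with $i>0$. The comultiplication on $G$ extends uniquely to a map $\mu:\Th^{\gamma\beta}\to\Th_G^\gamma\star\Th^\beta$. The same holds on the right, and the two coactions are coassociative and commute.
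\end{enumerate}
\end{prop}
\begin{proof}
(1) Use (H2) and the properties of $\tau_{\le0}$. For $i\ge0$, adjunction gives $\Hom(\Th[i],\Th)=\Hom(\Th_G[i],\Th_G)$.

(2) The sheaf $\cK$ descends to $\bT/\bT_x$. Let $\cE$ be its pullback to $\Omega_x$. The open cell of $G$ lies in $\Omega_x$, so it belongs to $\beta$ and is the maximal cell of $\beta$. Hence $\Th^\beta_G$ restricts to $\cE[-\nu]$ on the smooth variety $\Omega_x\cap G$, up to a twist. Therefore $j_*\Th_G^\beta$ restricts to $\cE[-\nu]\otimes j_*\Ql$ on $\Omega_x$. The complex $j_*\Ql$ is $\bG$-equivariant, so here $\tau_{\le0}$ is the ordinary truncation in degrees $\le\nu$. Finally $R^0j_*\Ql=\Ql$, since $X$ is normal.

(3) For top $x$ this follows from (2), because $\operatorname{codim}O_\sigma=\dim L'_\sigma$. Lemma \ref{l:top} gives the general case.

(4) By (1) and the projection formula, $\IC(s)\star\Th\cong\Th[1]\oplus\Th[-1]$ for integral $s$. Now $\Th^\gamma_G$ is a summand of a shifted convolution of sheaves $\IC(s)$. By (1) and the Krull--Schmidt theorem, $\Th_G^\gamma\star\Th^\beta$ is a sum of shifts of $\Th^{\gamma\beta}$. The shifts can be read off on $G$. By (1), restriction to $G$ is bijective on maps from $\Th$ to any sum of objects $\Th[-i]$ with $i\ge0$. This proves the remaining assertions.
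\end{proof}

We write $\IC(x)^\dagger,\Delta(x)^\dagger,\nabla(x)^\dagger$ for the extensions of $C(x)^\dagger$, and $\theta_x$ for a generator of the free $R_x$-module $\Th_x$.

\section{The Soergel functor of an embedding}
In this section we describe the semisimple complexes in a block in terms of its graph.

\subsection{Bimodules with stalks}
Let $\cA$ be the following category. An object is a graded $R\otimes R$-module $N$ with surjections $N\to N_x$ onto graded $R_x$-modules, for $x\in\La^\beta$, such that $N\to\prod_xN_x$ is injective. A morphism is a map of graded modules that induces maps on all the $N_x$. For $\cF$ in the block $\beta$ put
\begin{gather*}
\MM(\cF)=\Homb(\Th,\cF),\\
\MM_x(\cF)=\Homb(i_x^*\Th,i_x^*\cF),\qquad\MM^x(\cF)=\Homb(i_x^*\Th,i_x^!\cF).
\end{gather*}
Evaluation at $\theta_x$ identifies the last two modules with shifts of $\cF_x$ and $\cF^x$.

Fix a total order on $\La$ that refines the order by $\dim X_x$. For $N\in\cA$, let $N_{\ge x}$ be the image of $N$ in $\prod_{y\ge x}N_y$, and define $N_{>x}$ likewise.

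\begin{prop}\label{p:gen}
Let $\cF$ be semisimple. Then $N=\MM(\cF)$, with $N_x=\MM_x(\cF)$, is an object of $\cA$. We have $N_{\ge x}=\Homb(\Th|_V,\cF|_V)$ for $V=\bigcup_{y\ge x}X_y$, and the kernel of $N_{\ge x}\to N_{>x}$ is $\MM^x(\cF)$.
\end{prop}
\begin{proof}
We may assume that $\cF$ is pure of weight zero. By Corollary \ref{c:ext} and the injectivity of $\cF^x\to\cF_x$, it only remains to show that $\MM(\cF)\to\MM_x(\cF)$ is surjective. We use descending induction on $\dim X_x$, for all blocks and all $\cF$ at once.

Let $x$ be top. Restriction to $\Omega_x$ is surjective by Corollary \ref{c:ext}. By Proposition \ref{p:Th}(2) and \S\ref{ss:chart}, its target is a shift of $\upH^*_{\bT_x}(Z,\cF)=\cF_x$.

Now let $sx>x$. If $s$ is not integral, apply $\IC(s)\star-$ and use Lemma \ref{l:simple}. If $s$ is integral, put $\cG=\pi_s^*\pi_{s*}\cF$, which is again pure. By induction there is a map $\bigoplus_i\Th[n_i]\to\cG$ that is an isomorphism at $sx$. Both complexes have lisse cohomology on the connected variety $\bP_sx$, so this map is also an isomorphism at $x$. Thus $\MM(\cG)\to\MM_x(\cG)$ is surjective.

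It remains to see that the counit induces a surjection $\cG_x\to\cF_x$. This is the restriction from $\bP_s/\bB=\PP^1$ to a point, in equivariant cohomology. On the complementary affine line, the coefficient complex is pointwise pure with tame lisse cohomology sheaves, which are thus geometrically constant. So its compactly supported cohomology is pure, and the connecting map vanishes.
\end{proof}

\begin{theorem}\label{th:ff}
The functor $\MM$ from semisimple complexes over $k$ in the block $\beta$ to $\cA$ is fully faithful.
\end{theorem}
\begin{proof}
Let $N=\MM(\cF)$ and $N'=\MM(\cG)$, and let $V$ be as in Proposition \ref{p:gen}. We show by descending induction on $x$ that
\[
\Homb(\cF|_V,\cG|_V)\to\Homb_\cA(N_{\ge x},N'_{\ge x})
\]
is bijective. A morphism on the right whose components at all $y>x$ vanish takes values in $\MM^x(\cG)$ and factors through $N_x$. So these morphisms form the module
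\[
\Homb_{R_x}(\MM_x(\cF),\MM^x(\cG))=\Homb(i_x^*\cF,i_x^!\cG).
\]
The short exact sequence of Corollary \ref{c:ext} thus maps to a left exact sequence, bijectively on both outer terms. Hence it does so on the middle term.
\end{proof}

\begin{lemma}\label{l:edge}
Let $\cF$ be semisimple, $f\in\MM(\cF)$ and $x\in\La^\beta$. Then $f_x\in\MM^x(\cF)$ if and only if $f_y$ vanishes in $\MM_y(\cF)\otimes_{R_y}R_E$ for every edge $E:x\to y$ in $\La^\beta$.
\end{lemma}
\begin{proof}
By naturality,
\[
\rho_E(f_x(\theta_x))=(f_y\otimes1)(\rho_E\theta_x).
\]
We claim that $\rho_E\theta_x\ne0$. Otherwise this formula and Proposition \ref{p:gen} would give $\rho_E=0$ for $\cF=\IC(y)$, contrary to Proposition \ref{p:pure}. Since $R_E$ is a domain and the modules involved are free, the left side vanishes exactly when $f_y\otimes1$ does. Now apply Proposition \ref{p:pure}.
\end{proof}

\subsection{Indecomposable bimodules}\label{ss:BMP}
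For $z\in\La^\beta$ we define an object $N=\Sb(z)$ of $\cA$ by descending recursion. Put $N_y=0$ for $y>z$, and $N_{\ge z}=N_z=R_z$. For $x<z$, let $N_{\partial x}$ be the image of $N_{>x}$ in $\bigoplus_{E:x\to y}N_y\otimes_{R_y}R_E$. Let $N_x\to N_{\partial x}$ be a minimal graded free cover over $R_x$, and put
\[
N_{\ge x}=N_{>x}\times_{N_{\partial x}}N_x.
\]
Up to isomorphism, $\Sb(z)$ depends only on the ordered graph and the rings $R_x,R_E$. We let Frobenius act on its part of degree $i$ by $q^{i/2}$.

\begin{prop}\label{p:BMP}
There is a Frobenius-equivariant isomorphism $\MM(\IC(z)^\dagger)\cong\Sb(z)\tw{\ell(z)}$ in $\cA$.
\end{prop}
\begin{proof}
Let $\cF=\IC(z)^\dagger\tw{-\ell(z)}$ and $N=\MM(\cF)$. Then $N_z=R_z$, and $N_y=0$ for $y>z$. Let $x<z$. By Proposition \ref{p:gen}, $N_{\ge x}$ is the fibre product of $N_{>x}$ and $N_x$ over $N_x/\MM^x(\cF)$. By Lemma \ref{l:edge}, this common quotient is $N_{\partial x}$. The support conditions for an IC sheaf say that the generators of $\cF^x$ have larger degree than those of $\cF_x$. So $N_x\to N_{\partial x}$ is a minimal cover, and $N\cong\Sb(z)$.

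The two Frobenius actions differ by an automorphism of $N$, which is a scalar by Theorem \ref{th:ff}. The scalar is $1$, because both actions fix $1\in N_z$.
\end{proof}

\section{Equivalence for the neutral block}
In this section we prove Theorem \ref{th:intro}, apart from the assertion on monoids.

\subsection{Products}\label{ss:prod}
Let $X_1\times X_2\to X$ be one of the actions $G\times X\to X$ and $X\times G\to X$, or the multiplication if $X$ is a monoid. In the first two cases we call all pairs $(x_1,x_2)$ of indices of Borel orbits \emph{composable}. In the third case we require that $x_1$, $x_2$ and $x=x_1x_2$ lie in one $\bG$-orbit. For bimodules with stalks $N$ and $N'$, let $(N\odot N')_x$ be the image of
\[
N\otimes_RN'\to\bigoplus N_{x_1}\otimes_RN'_{x_2},
\]
where the sum is over composable pairs with product $x$. Let $N\odot N'$ be the image of $N\otimes_RN'$ in the product of these modules.

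Suppose we are given a map $\mu:\Th\to\Th_{X_1}\star\Th_{X_2}$. It defines
\[
\kappa:\MM(\cF)\otimes_R\MM(\cG)\to\MM(\cF\star\cG),\qquad f\otimes g\mapsto(f\star g)\circ\mu.
\]
For $*$-pure complexes, restriction to the point $(x_1,x_2)$ of the convolution fibre gives a map $r_{x_1,x_2}:(\cF\star\cG)_x\to\cF_{x_1}\otimes_R\cG_{x_2}$. It satisfies
\begin{equation}\label{r}
r_{x_1,x_2}\bigl(\kappa(f\otimes g)(\theta_x)\bigr)=(f_{x_1}\otimes g_{x_2})\bigl(r_{x_1,x_2}\,\mu(\theta_x)\bigr).
\end{equation}
Consider two conditions.
\begin{itemize}
\item[(I)] For semisimple $\cF$ and $\cG$, the complex $\cF\star\cG$ is semisimple, and the maps $r_{x_1,x_2}$ are jointly injective on $(\cF\star\cG)_x$.
\item[(N)] $r_{x_1,x_2}\,\mu(\theta_x)\ne0$ for every composable pair in the given blocks.
\end{itemize}
The ring $R_{x_1}\otimes_RR_{x_2}$ is polynomial, and $\cF_{x_1}\otimes_R\cG_{x_2}$ is free over it. So if (I) and (N) hold, \eqref{r} shows that $\kappa$ induces a morphism
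\[
\bar\kappa:\MM(\cF)\odot\MM(\cG)\to\MM(\cF\star\cG)
\]
in $\cA$ whose components are all injective. It is an isomorphism if $\kappa$ is surjective.

\begin{prop}\label{p:action}
For the two actions of $G$, arbitrary blocks, and $\mu$ as in Proposition \ref{p:Th}(4), conditions \textup{(I)} and \textup{(N)} hold. Moreover, $\kappa$ is bijective on semisimple complexes.
\end{prop}
\begin{proof}
We treat the left action. The convolution map is proper, so $\cF\star\cG$ is semisimple. Its stalk at $x$ is a free $R_x$-module, and it is the $\bT_x$-equivariant cohomology of a complex on $G/B$. The fixed points in $G/B$ are the pairs $(w,w^{-1}x)$. By the localization theorem, the sum of the $r_{x_1,x_2}$ is injective and generically bijective. This proves (I).

Since $\kappa$ is natural and associative, by (H3) it suffices to prove bijectivity for $\cF=\IC(s)$. If $s$ is not integral, $\kappa$ is the bijection induced by the equivalence $\IC(s)\star-$. If $s$ is integral, take $\cF=\IC(s)[-1]$, so that $\MM(\cF)=R\otimes_{R^s}R$. Since $\Th$ lies in the image of $\pi_s^*$, adjunction and the projective bundle formula give
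\[
\MM(\pi_s^*\pi_{s*}\cG)=R\otimes_{R^s}\MM(\cG).
\]
The element $\kappa(1\otimes g)$ is the composite of $\pi_s^*\pi_{s*}g$ with a map $\Th\to\pi_s^*\pi_{s*}\Th$. This map is determined by its restriction to $G$, where it comes from the adjunction unit \cite[Lemma 7.7]{LY}. So $\kappa(1\otimes g)=1\otimes g$, and $\kappa$ is bijective.

Suppose (N) fails at $(x_1,x_2)$. By \eqref{r}, the surjectivity of $\kappa$ and Proposition \ref{p:gen}, we get $r_{x_1,x_2}=0$ for $\cF=\IC(x_1)$ and $\cG=\IC(x_2)$. This contradicts generic bijectivity.
\end{proof}

\begin{theorem}\label{th:main}
There is a canonical equivalence of triangulated categories
\[
\Psi_X:D^b_m(B_H\backslash Y/B_H)\isom\DL(X)
\]
with the following properties.
\begin{enumerate}
\item $\Psi_G$ is \eqref{LY}, and $\Psi_X$ and $\Psi_G$ are compatible with restriction to the open orbits.
\item $\Psi_X$ is an equivalence of bimodule categories over $\Psi_G$.
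\item $\Psi_X$ sends the weight zero IC sheaf of $Y_x$ to $\IC(x)^\dagger$, and the corresponding standard and costandard objects to $\Delta(x)^\dagger$ and $\nabla(x)^\dagger$. In particular it is perverse $t$-exact.
\item $\Psi_X$ preserves the graded $(R\otimes R,\Fr)$-modules $\Homb(\cF,\cG)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We pass from pure to mixed complexes by the method of \cite[Appendix B]{BY} and \cite[\S9]{LY}. Let $\cC\subset\DL(X)$ consist of the pure objects of weight zero. For $\cF,\cG\in\cC$, Corollary \ref{c:ext} gives
\begin{equation}\label{hom}
\hom(\cF,\cG)=\Hom(\cF,\cG)^{\Fr},\qquad\hom(\cF,\cG[1])=\Hom(\cF,\cG)_{\Fr},
\end{equation}
and $\hom(\cF,\cG[i])=0$ for all other $i$. So $\cC$ is an exact category, whose exact sequences are those that split over $k$. As there are no negative extensions, there is a realization functor $D^b(\cC)\to\DL(X)$, compatible with convolution. It is bijective on $\Ext^0$ and $\Ext^1$ of $\cC$, hence injective on $\Ext^2$. So the higher extension groups vanish on both sides. Since $\cC$ generates the target, the realization functor is an equivalence.

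By \eqref{hom} and Theorem \ref{th:ff}, $\MM$ embeds $\cC$ fully faithfully into the category of objects of $\cA$ with a Frobenius action. In the latter category, the extensions that split in $\cA$ are also classified by $\Hom(-,-)_\Fr$. By Proposition \ref{p:BMP}, the image of $\cC$ therefore consists of the iterated extensions, split in $\cA$, of the objects $\Sb(x)\tw n\otimes V$, with $V$ a sheaf of weight zero on $\operatorname{Spec}\FF_q$.

All of this applies to $Y$ with the trivial character sheaf, for which $\Th=\Ql$. By \eqref{same} the graph is the same. By Lemma \ref{l:curves}, our total order on $\La^\circ$ also refines the closure order in $Y$, which is the only property of it that we used. So the two images coincide. This gives an exact equivalence between the categories of pure objects, and hence $\Psi_X$.

Property (1) follows from (H3), because $\MM(\cF|_G)$ is the image of $\MM(\cF)$ in $\prod_{w\in\WL}\MM_w(\cF)$. For (2), Proposition \ref{p:action} identifies the Hecke actions on both sides with $\odot$. These identifications commute with Frobenius and respect associativity, by the uniqueness in Proposition \ref{p:Th}(4).

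The claim on IC sheaves in (3) is Proposition \ref{p:BMP}. Let $\cD_{<x}$ be generated by the twists of the $\IC(y)^\dagger$ with $y<x$. Then $\Delta(x)^\dagger$ is the unique object left orthogonal to $\cD_{<x}$ with a map to $\IC(x)^\dagger$ whose cone lies in $\cD_{<x}$. This description and its dual hold on both sides, which proves (3).

For (4), represent $\cF$ and $\cG$ by complexes $\cF^\bullet,\cG^\bullet$ in $\cC$. The spectral sequence with $E_1^{a,b}=\bigoplus_i\Ext^b(\cF^i,\cG^{i+a})$ degenerates at $E_2$, and its abutment is split by weights. So $\Homb(\cF,\cG)$ is the cohomology of the complex $\Homb_\cA(\MM\cF^\bullet,\MM\cG^\bullet)$.
\end{proof}

\begin{cor}\label{c:stalk}
Let $x,z\in\La^\circ$, and let $a_i$ be the $i$-th local intersection Betti number of $\overline{Y_z}$ along $Y_x$. Then, over $\FF_q$,
\[
i_x^*\IC(z)^\dagger\cong\bigoplus_i C(x)^\dagger\tw{\ell(z)-\ell(x)-i}^{\oplus a_i}.
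\]
\end{cor}
\begin{proof}
By Proposition \ref{p:BMP} for $Y$, the free module $\Sb(z)_x$ has $a_i$ generators in degree $i$. By the same proposition for $X$, they define Frobenius-invariant maps from the summands on the right to the left side. The sum of these maps is an isomorphism.
\end{proof}

\section{Reductive monoids}
In this section $X$ is a monoid, and we prove that $\Psi_X$ is monoidal.

\subsection{Convolution}\label{ss:monoid}
Let $m:X\times^BX\to X$ be the multiplication, and put $\cF\star\cG=m_*(\cF\tbox\cG)$. In general the source is a stack and $m$ is not proper, so $\cF\star\cG$ is only bounded below. For $\cF$ on $G$ we have $j_*\cF\star\cG=\cF\star\cG$. Hence the $*$-extension of the unit of the Hecke category is a unit.

Let $\cC^+$ consist of the bounded below complexes whose $i$-th perverse cohomology lies in $\DL(X)$ and is pure of weight $i$, for every $i$. Over $k$ these are sums of shifted IC sheaves, with finitely many in each degree. We call them semisimple as well. Such sums are also products, so Proposition \ref{p:gen} and Theorem \ref{th:ff} extend to them. Let $\widehat\cD(X)\supset\DL(X)$ be the triangulated category generated by $\cC^+$.

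Define $\widehat\cD(Y)$ in the same way. The complement of $Y$ in the monoid $H_\Sigma$ is an ideal, so $m^{-1}(Y)$ is open in $Y\times^{B_H}Y$. We convolve on $Y$ by restricting to $m^{-1}(Y)$ and applying $m_*$. This is a special case of the preceding construction. Indeed, for the triple $(H,\cL,\Sigma)$ all objects vanish outside $Y$, and by Proposition \ref{p:Th}(2) the complex $\Th$ is a local system on $Y$ extending a rank one character sheaf on $H$. Tensoring with it identifies $\widehat\cD(Y)$ with $\widehat\cD(H_\Sigma)$, compatibly with $\MM$ and with convolution.

\begin{theorem}\label{th:monoid}
The categories $\widehat\cD(Y)$ and $\widehat\cD(X)$ are closed under convolution, and $\Psi_X$ extends to a monoidal equivalence between them.
\end{theorem}

The proof takes up the rest of the section. To compute a stalk at $x=we_\sigma$, we translate on the left by $w^{-1}$, as in \S\ref{ss:slice}. Write $e=e_\sigma$, and define $a,b:G\to O_\sigma$ by $a(g)=eg$ and $b(g)=ge$. Then $a^*\cF$ is twisted equivariant for $B_1'\times B$, and $b^*\cG$ for $B\times B_2'$, where
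\[
B_1'=U_+(B_1\cap L),\qquad B_2'=U_-(B_2\cap L).
\]
These are Borel subgroups. So, up to translation, $a^*\cF$ and $b^*\cG$ lie in Hecke categories of $G$. The stalk of their convolution at $1$ is the cohomology of a complex $\cQ(\cF,\cG)$ on $G/B$.

\begin{lemma}\label{l:fibre}
For complexes in arbitrary blocks, the stalk of $\cF\star\cG$ at $x$ is $\upH^*_{L'}(G/B,\cQ(\cF,\cG))$. In particular it depends only on the restrictions of $\cF$ and $\cG$ to $O_\sigma$.
\end{lemma}
\begin{proof}
The monoid $\Aone$ acts on $X$ by $z\mapsto\lambda(t)z\lambda(t)$, and on $X\times^BX$ by $(z,z')\mapsto(\lambda(t)z,z'\lambda(t))$. These actions retract the two spaces onto $eXe$ and $eX\times^BXe$, compatibly with $m$. By the contraction lemma, restriction to the fixed locus equals direct image along the retraction. Hence $(\cF\star\cG)|_{eXe}$ is the direct image of the restriction of $\cF\tbox\cG$ along $m^0:eX\times^BXe\to eXe$.

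Let $(z,z')\in eX\times Xe$ with $zz'=e$. Then $zX=eX$, so $z\in eG$ by \cite[Chapter 6]{Pu}. Acting by $G$, we may assume that $z=e$. Then $\lambda(t)z'$ tends to $e$, so $z'\in V_\sigma$. As $z'=z'e$ and $ez'=e$, Proposition \ref{p:local} gives $z'=ue$ with $u\in U_+$. Also $eu^{-1}=e$. So the pairs with product $e$ are the $(eg,g^{-1}e)$ for $g\in L'\backslash G$.

Thus, over the open subset $Le\subset eXe$, the map $m^0$ is the projection
\[
Le\times(L'\backslash G/B)\to Le,
\]
up to a universal homeomorphism. Since $G/B$ is proper, direct image along it commutes with base change.
\end{proof}

The purity statement in the next lemma is analogous to Kinjo's decomposition theorem for good moduli morphisms \cite{Ki}.

\begin{lemma}\label{l:I}
Convolution preserves $\cC^+$, and condition \textup{(I)} holds for the neutral block.
\end{lemma}
\begin{proof}
It suffices to take $\cF,\cG\in\cC$. Put $\cQ=\cQ(\cF,\cG)$. As a direct image, $\cF\star\cG$ has weights $\ge0$. Since $G/B$ is proper, $\upH^*(G/B,\cQ)$ has weights $\le0$, and then so does $\upH^*_{L'}(G/B,\cQ)$. By Lemma \ref{l:fibre}, $\cF\star\cG$ is pure. Its stalks are pure by Proposition \ref{p:pure}. The Eilenberg--Moore spectral sequence over $\upH^*_{L'}(\mathrm{pt})$ now shows that $\upH^*(G/B,\cQ)$ has weights $\ge0$, so it is pure as well.

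The $\bT_x$-equivariant stalk of $\cF\star\cG$ is $\upH^*_\Gamma(G/B,\cQ)$. Here $\Gamma\subset T\times TL'\times T$ consists of the triples that are congruent modulo $L'$, and it acts through the middle factor. This module embeds into the equivariant cohomology for the maximal torus $\Gamma\cap T^3$. By purity the latter is free, so it embeds into the sum of the stalks at the fixed points $uB$, $u\in W$. These are the composable pairs $(xu,u^{-1}e)$. This proves (I), and it shows that $\cF\star\cG$ lies in the neutral block.
\end{proof}

From now on $\Th=\Th^\circ$. We call a flat complex $\cF$ \emph{positive} if, for every $\xi$, the stalks of $\xi\star\cF$ on the top orbits lie in degrees $>\nu$.

\begin{lemma}\label{l:mu}
For $n\ge1$, the iterated comultiplication on $G$ extends uniquely to a map $\Th\to\Th^{\star n}$, and the cone of this map is positive. In particular we obtain a coassociative map $\mu:\Th\to\Th\star\Th$.
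\end{lemma}
\begin{proof}
We begin with two observations.

(a) \emph{A positive complex $\cF$ has levels $>0$.} By \S\ref{ss:level}, its $*$-restriction to every $\bG$-orbit has levels $>0$. We need the same for the $!$-restrictions, and it suffices to check this for $\xi\star\cF$ on a chart $\Omega_x$ with $x$ in a block. The simple roots of $L'\times L'$ are integral. So on $\Omega_x$, each constituent of $\xi\star\cF$ is a rank one local system tensored with the IC sheaf of a subvariety stable under $\bB$ and $L'\times L'$. By Proposition \ref{p:local}(2), $\xi\star\cF$ therefore has lisse cohomology on the intersection of $\Omega_x$ with each $\bG$-orbit. Hence it lies in ordinary degrees $>\nu$ on $\Omega_x$, and so do its $!$-restrictions.

(b) \emph{On a $\bG$-orbit $O$, each simple flat object of level $0$ in the neutral block is a summand of $\Th|_O$.} By Lemma \ref{l:top}, some $\xi$ turns such an object into the IC sheaf of the top orbit. By Proposition \ref{p:Th}(2), $\Th|_O$ has level $0$, it contains each such object as a constituent, and all its constituents have weight zero. So it is pure, and hence semisimple.

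Let $\cE=\tau_{>0}j_*\Th_G$. It is positive, by the proof of Proposition \ref{p:Th}(2). We construct maps $\Th\to\Th^{\star n}$ with positive cone by induction on $n$. Put $\cG=\Th^{\star(n-1)}$, and consider the triangle of flat complexes
\[
\Th\star\cG\to\Th_G\star\cG\to\cE\star\cG.
\]
By Proposition \ref{p:Th}(4) and induction, there is a map $\Th\to\Th_G\star\cG$ with positive cone.

Apply $\xi$ to the triangle and take stalks at a top element of the resulting block, lying in $O$. Let $d\le\infty$ be the lowest degree of the first term. By (b), $\cE|_O$ is a finite extension of summands of $\Th|_O[-i]$ with $i>0$. By Lemma \ref{l:fibre}, the third term thus lies in degrees $>d$. Hence the middle term has lowest degree $d$, and so $d=\nu$. We conclude that $\cE\star\cG$ is positive.

By (a), the map $\Th\to\Th_G\star\cG$ lifts to $\Th\star\cG$, and the lift again has positive cone. By (a) once more, $\Hom(\Th,\Th^{\star n})$ is a line, and it restricts isomorphically to the corresponding line on $G$.
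\end{proof}

For a mixed complex $K$ on a point, let $\chi(K)=\sum_{i,n}(-1)^i\dim\mathrm{Gr}^W_n\upH^i(K)\,(-v)^n$. Let $h_x(\cF)$ be $\chi$ of the non-equivariant stalk of $\cF$ at $x$, divided by that of $\Th$. For $\cF\in\cC^+$ this is the graded rank of $\MM_x(\cF)$.

\begin{lemma}\label{l:N}
Condition \textup{(N)} holds for $\mu$. For $x=we_\sigma\in\La^\circ$ we have
\begin{equation}\label{rank}
h_x(\cF\star\cG)=P_{L'}\sum_{u,u'\in\WL}h_{xu}(\cF)\,h_{u'e_\sigma}(\cG)\,\bigl[T_{y_1^{-1}u}T_{u'y_2}:T_{y_1^{-1}y_2}\bigr].
\end{equation}
Here $P_{L'}$ is the Poincar\'e series of $\upH^*_{L'}(\mathrm{pt})$. The bracket is a structure constant of the Hecke algebra of $\WL$ with parameter $v^2$. The element $y_i\in\WL$ carries $\Phi_\cL^+$ to the set of roots of $B'_i$ in $\Phi_\cL$.
\end{lemma}
\begin{proof}
The complex $a^*\Th$ satisfies the flatness condition for the right action. On $G$, the proof of Lemma \ref{l:top} needs only reflections on the right, so the constituents of $a^*\Th$ are maximal IC sheaves. Its stalks are lines on the cells of one block and zero elsewhere. Hence it is a single shifted maximal IC sheaf, and so is $b^*\Th$.

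By (H2), the lowest degree of $\upH^*(G/B,\cQ(\Th,\Th))$ is therefore a line, spanned by a stalk of the comultiplication on $G$. In the lowest degree, the $\Gamma$-equivariant, the $T$-equivariant and the ordinary cohomology agree. By Lemmas \ref{l:mu} and \ref{l:top}, this line is also spanned by $\mu(\theta_x)$. Its $T$-equivariant restrictions to the points $uB$ with $u\in\WL$ are nonzero, by Proposition \ref{p:action} for $X=G$. This proves (N).

By Lemma \ref{l:fibre}, $\chi$ of the stalk of $\cF\star\cG$ at $x$ is $P_{L'}$ times that of $a^*\cF\star b^*\cG$ at $1$. Expand $a^*\cF$ and $b^*\cG$ in the $!$-extensions of the restrictions of $a^*\Th$ and $b^*\Th$ to cells. The coefficients are $h_{xu}(\cF)$ and $h_{u'e_\sigma}(\cG)$.

The group $B'_i$ is the conjugate of $B$ by $y_im_i$, where $m_i$ is minimal in $\WL m_i$. Translate both $B_i'$ to $B$, and remove the $m_i$ by convolving with minimal IC sheaves. This moves the two cells to $y_1^{-1}u$ and $u'y_2$ in the neutral block, and the point $1$ to $y_1^{-1}y_2$. By (H3), we obtain \eqref{rank} up to a power of $v$ independent of $\cF$ and $\cG$. For $\cF=\cG=\Th$, both sides have lowest term $1$, so this power is trivial.
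\end{proof}

\subsection{Proof of Theorem \ref{th:monoid}}
By Lemmas \ref{l:I} and \ref{l:N}, the morphism $\bar\kappa$ of \S\ref{ss:prod} is defined and has injective components, both for $X$ and for $Y$. We show that it is an isomorphism. It suffices to treat bounded pure complexes.

Take $\cF$ and $\cG$ on $Y$ first. The modules $\MM(\cF)$ and $\MM(\cG)$ are filtered by free $R_x$-modules, so they are free over $R$ on either side. By the K\"unneth formula, $\kappa$ is the restriction in the equivariant cohomology of $\cF\tbox\cG$ from $Y\times^{B_H}Y$ to the open substack $m^{-1}(Y)$. In degree $i$, its cokernel embeds into the cohomology of degree $i+1$ with supports in the complement, which has weights $\ge i+1$. But the target has weight $i$, by Lemma \ref{l:I} and Corollary \ref{c:ext}. So $\kappa$ is surjective, and $\MM(\cF)\odot\MM(\cG)\cong\MM(\cF\star\cG)$.

Next, $\Psi_X$ extends to $\cC^+$ by taking the colimit of perverse truncations. By the previous paragraph, $\bar\kappa$ for $X$ is a morphism
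\[
\MM(\Psi_X(\cF\star\cG))\to\MM(\Psi_X\cF\star\Psi_X\cG).
\]
By Theorem \ref{th:ff} it comes from a morphism of complexes. Its components are injective. Their sources and targets have the same graded ranks, because the right side of \eqref{rank} is the same for $G$ and $H$. So it is an isomorphism on all stalks, and hence an isomorphism.

These isomorphisms are characterized by their compatibility with the surjections $\kappa$. By Lemma \ref{l:mu} they therefore commute with Frobenius and respect associativity. For objects of $\cC^+$, the group $\Ext^i$ is an inverse limit of finite-dimensional Frobenius modules of weight $i$. So \eqref{hom} persists, and the realization argument of Theorem \ref{th:main} gives $D^b(\cC^+)\cong\widehat\cD(X)$, compatibly with convolution. The same holds for $Y$. We obtain an equivalence $\widehat\cD(Y)\cong\widehat\cD(X)$ that respects convolution and associativity. Such an equivalence automatically preserves the unit.\qed

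\section{Equivalence for all blocks}
In this section we extend \cite[Theorem 10.7]{LY} to embeddings. We fix a pinning of $G$ and a nontrivial additive character of $\FF_q$, as in that theorem.

\subsection{Embeddings of the endoscopic groupoid}
Let $\cL$ range over a $W$-orbit, and write $H_\cL,B_\cL,Y_\cL$ for $H,B_H,Y$. Let $w^\beta$ be the minimal element of the block $\beta$. These elements form a groupoid $\Xi$. Let ${}_{\cL'}\widetilde\Xi_\cL\subset N_G(T)$ be the variety of lifts of the $w^\beta$ that carry $\cL$ to $\cL'$. By \cite[\S10.2--10.3]{LY}, such a lift defines an isomorphism $H_\cL\cong H_{\cL'}$, and the varieties ${}_{\cL'}\widetilde\Xi_\cL\times^TH_\cL$ form a groupoid $\mathfrak H$. Since $w^\beta\Sigma_\cL=\Sigma_{\cL'}$, this isomorphism extends to $Y_\cL\cong Y_{\cL'}$. Therefore $\mathfrak H$ acts on both sides of the collection of varieties
\[
{}_{\cL'}\mathfrak Y_\cL={}_{\cL'}\widetilde\Xi_\cL\times^TY_\cL.
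\]

\begin{theorem}\label{th:all}
The equivalences $\Psi_X$ extend to equivalences
\[
D^b_m(B_{\cL'}\backslash{}_{\cL'}\mathfrak Y_\cL/B_\cL)\isom{}_{\cL'}\cD_\cL(X)
\]
that match IC sheaves, standard objects and costandard objects. They intertwine the two-sided Hecke actions under the equivalence of $2$-categories in \cite[Theorem 10.7]{LY}, which is the case $X=G$. If $X$ is a monoid, they form an equivalence of $2$-categories after the enlargement of \S\ref{ss:monoid}.
\end{theorem}
\begin{proof}
Let $\xi_\beta$ be the rigidified minimal IC sheaves of $G$. They come with associative isomorphisms $\xi_\gamma\star\xi_\beta\cong\xi_{\gamma\beta}$ \cite[Lemma 5.12]{LY}. By Lemma \ref{l:simple}, $\xi_\beta\star-$ identifies the neutral block on $X$ with the block $\beta$, and it preserves the three classes of objects. So the collection of all blocks, with its Hecke actions and its convolution, is the semidirect product of the neutral blocks with $\Xi$. Here $\Xi$ acts by ${}^\beta\cF=\xi_\beta\star\cF\star\xi_\beta^{-1}$. The same holds for $\mathfrak Y$, where $\Xi$ acts through the isomorphisms $Y_\cL\cong Y_{\cL'}$. It remains to make the $\Psi_X$ equivariant under $\Xi$.

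The maximal IC sheaf of a neutral block on $G$, with its counit, is unique up to a unique isomorphism \cite[\S6.5]{LY}. Applying $\tau_{\le0}j_*$, we get canonical isomorphisms ${}^\beta\Th\cong\Th$. They are compatible with composition in $\Xi$ and with the maps $\mu$, since this can be checked on $G$. They identify $\MM({}^\beta\cF)$ with the twist of $\MM(\cF)$ by $w^\beta$, compatibly with Frobenius and with $\kappa$. By Lemma \ref{l:simple}, the quotient at $x$ goes to the quotient at $w^\beta x(w^\beta)^{-1}$. Equivariant cohomology on the $Y_\cL$ transforms in the same way. Hence the two actions of $\Xi$ correspond to the same action on the categories $\cA$, which gives the required equivariance.
\end{proof}

\end{document}
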